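\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\co}{{\mathcal O}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\red}{\hfill $\diamond$}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar \partial}
\newcommand{\ii}{\sqrt{-1}}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{d-thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
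\newtheorem{ex}[lem]{\sc Example}
\newtheorem{rmk}[lem]{\sc Remark}

\title{A Short Proof of Bargmann-Fock Extension From Singular Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pingali and Varolin proved that weighted-$L^2$ holomorphic functions extend to $\C^n$ from a uniformly flat, possibly singular hypersurface of density less than $1$. We give a proof that needs neither the Ohsawa-Takegoshi theorem nor an induction over the branches of the hypersurface. One Cauchy integral extends the data locally from all branches at once, and one application of H\"ormander's theorem patches the local extensions. Both steps are estimated by the same mean-value inequality. Uniform flatness serves only to show that translates of the hypersurface cannot converge to a divisor with a multiple component.
\end{abstract}

\maketitle

\section*{Introduction}

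This note is about extending holomorphic functions from a hypersurface $W\subset\C^n$ to all of $\C^n$ without losing square-integrability against a given weight. Ortega-Cerd\`a, Schuster and Varolin \cite{osv} showed that this can be done when $W$ is smooth, uniformly flat and of density less than $1$. Pingali and Varolin \cite{pv} defined uniform flatness for singular hypersurfaces and proved the corresponding theorem. Our purpose is to give a simpler proof of their result.

Write $\omega=\frac{\ii}{2}\di\dbar|z|^2$. For a weight $\vp$ on $\C^n$, let $\sh(\C^n,\vp)$ and $\fH(W,\vp)$ be the spaces of $H\in\co(\C^n)$ and of $f\in\co(W)$ for which
\[
\|H\|^2:=\int_{\C^n}|H|^2e^{-\vp}\omega^n
\qquad\text{and}\qquad
\|f\|_W^2:=\int_{W_{\rm reg}}|f|^2e^{-\vp}\omega^{n-1},
\]
respectively, are finite. Here $\co(W)$ consists of the functions that are locally restrictions of ambient holomorphic functions. By Cartan's Theorem B, each of them is the restriction of an entire function. Uniform flatness and the upper density $D^+_\vp(W)$ are recalled in Sections \ref{flat-section} and \ref{density-section}.

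\begin{thm}[Pingali-Varolin]\label{main}
Let $\vp\in\sC^2(\C^n)$ be a real function such that
\begin{equation}\label{weight}
\ve\omega\le\ii\di\dbar\vp\le C_o\omega
\end{equation}
for some constants $\ve,C_o>0$. Let $W\subset\C^n$ be a uniformly flat hypersurface, possibly singular, with $D^+_\vp(W)<1$. Then every $f\in\fH(W,\vp)$ is the restriction of some $H\in\sh(\C^n,\vp)$. Moreover, one can arrange that $\|H\|\le C\|f\|_W$ with $C$ independent of $f$.
\end{thm}

The proof in \cite{pv} treats the branches of $W$ at a singular point one at a time. At each step it divides by the equations of the earlier branches, estimates the quotient on a smaller ball, and applies an extension theorem of Ohsawa-Takegoshi type. The local extensions are then patched using a singular weight and estimates from \cite{osv}. Pingali \cite{p} gave a global version of this induction for finite unions of smooth hypersurfaces, again based on the Ohsawa-Takegoshi theorem and on lemmas from \cite{pv}.

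We take the local extension to be the Lagrange interpolant of $f$ along a family of parallel disks. It is given by a Cauchy integral, so it is holomorphic even where branches meet. Its product with a discriminant is bounded by the values of $f$, and a two-line inequality, Lemma \ref{division}, removes the discriminant. The same inequality, applied to the equation of $W$, gives the estimate needed for patching. The constants are uniform because the normalized translates of that equation form a normal family. Beyond basic function theory, we quote only H\"ormander's theorem, for a continuous weight.

The individual tools are old. Local extension with bounds by Weierstrass division, followed by $\dbar$-patching, belongs to the circle of ideas around the Ehrenpreis-Palamodov fundamental principle (see \cite{h-book}) and the work of Berenstein and Taylor \cite{bt}. The discriminant plays its classical role of a universal denominator. Alexandre and Mazzilli \cite{am} also construct local extensions from singular hypersurfaces by interpolation. The averaged potential of $W$ and the patching scheme come from \cite{bo,osv}. Limits of translates go back to Beurling, and are used in \cite{osv} for sampling. What we add is the observation that, combined as below, these tools replace the branch-by-branch analysis and the $L^2$ extension theorem.

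One point in the statement needs care. As printed in \cite{pv}, the definition of uniform flatness imposes no condition on a collar around the singular set, although the proof there uses the decomposition into branches on that collar as well. We read the definition as that proof does; see Remark \ref{collar}. Section \ref{example-section}, which is not needed for the proof, shows that the theorem is false if the collar is left unconstrained.

\section{Mean-value inequalities}

We write $u_t(z)$ for the mean of a function $u$ over the ball $B(z,t)$. Let $\sP_M$ be the class of continuous functions $u$ on $\C^n$ such that both $u$ and $M|z|^2-u$ are plurisubharmonic. The sub-mean value inequality for $u$ and for $M|\cdot-z|^2-u$ gives
\begin{equation}\label{mean}
0\le u_t-u\le Mt^2,\qquad u\in\sP_M .
\end{equation}
The same holds for the restriction of $u$ to any complex affine subspace.

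The first lemma is well known \cite{bo,lindholm}. We include a proof for completeness.

\begin{lem}\label{normalize}
Given $M,R>0$, there is a constant $C$ with the following property. For all $u\in\sP_M$ and $p\in\C^n$ there exists $g\in\co(B(p,R))$ such that $|u-2\re g|\le C$ on $B(p,R)$.
\end{lem}

\begin{proof}
After translating and rescaling we may assume $p=0$ and $R=\frac12$. Put
\[
g(z):=\frac{1}{\vol B(0,1)}\int_{B(0,1)}\left(\frac{1}{(1-\langle z,\zeta\rangle)^{n+1}}-\frac12\right)u(\zeta)\,dV(\zeta),
\qquad Lu:=2\re g .
\]
By the reproducing property of the Bergman kernel, $Lv=v$ for every $v$ that is pluriharmonic near the closed unit ball. Fix $z$ with $|z|<\frac12$, and rotate so that $z=(z_1,0)$. The kernel is then bounded and depends only on $\zeta_1$. By \eqref{mean} on the slices $\{\zeta_1={\rm const}\}$, replacing $u(\zeta)$ by $u(\zeta_1,0)$ changes $Lu(z)$ by $O(1)$. Let $v(\zeta_1)$ be the harmonic function on $\{|\zeta_1|<2\}$ with the same boundary values as $u(\zeta_1,0)$. The maximum principle gives $0\le v(\zeta_1)-u(\zeta_1,0)\le 4M$. Hence
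\[
Lu(z)=Lv(z)+O(1)=v(z_1)+O(1)=u(z)+O(1).\qedhere
\]
\end{proof}

The second lemma is our only tool for division.

\begin{lem}\label{division}
If $D\not\equiv0$ and $h$ are holomorphic near the closed ball $\overline{B(z,t)}\subset\C^k$, then
\[
|h(z)|^2\exp\big((\log|D|^2)_t(z)\big)\le(|Dh|^2)_t(z).
\]
\end{lem}

\begin{proof}
Since $\log|h|^2$ is subharmonic, the left side is at most $\exp\big((\log|Dh|^2)_t(z)\big)$. Now apply Jensen's inequality.
\end{proof}

\section{Uniform flatness}\label{flat-section}

Let $U_d(A)$ be the set of points at distance less than $d$ from $A$. The \emph{normal disk} of radius $\rho$ at $w\in W_{\rm reg}$ is $\{w+\zeta\nu\ ;\ \zeta\in\C,\ |\zeta|<\rho\}$, where $\nu$ is a unit normal to $W$ at $w$.

\begin{defn}[{cf. \cite[Definition 2.4]{pv}}]\label{flat}
The hypersurface $W$ is \emph{uniformly flat} if there are constants $\ve_o>0$, $a>1$ and $b>a\ve_o$ such that the following hold.
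\begin{enumerate}
\item[(R)] The normal disks of radius $\ve_o$ at the points of $W-U_{a\ve_o}(W_{\rm sing})$ form a tubular neighborhood. In particular, they are pairwise disjoint.
\item[(S)] For each $q\in W_{\rm sing}$, the hypersurface $W$ agrees in $B(q,b)$ with a union of at most $\ve_o^{-1}$ smooth sheets through $q$, any two of which make an angle of at least $\ve_o$ at $q$. Each sheet is a holomorphic graph
\[
y=\gamma(x),\quad |x|<b,\qquad\text{with}\quad|\gamma(x)|\le|x|^2/\ve_o ,
\]
in its own unitary coordinates $(x,y)\in\C^{n-1}\times\C$ centered at $q$.\red
\end{enumerate}
\end{defn}

\begin{rmk}\label{collar}
The inequality $b>a\ve_o$ says only that the regions governed by (R) and (S) overlap. In \cite{pv}, condition (S) is printed with radius $\ve_o$. The proof in Sections 4.3 and 4.4 of that paper, however, decomposes $W$ into sheets on balls about singular points that reach into the region governed by (R); the radii there go up to $(a+1)\ve_o$. We allow any $b>a\ve_o$. By Example \ref{example}, the radius $b=\ve_o$ does not suffice.\red
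\end{rmk}

\section{Density}\label{density-section}

Fix an entire function $T$ that generates the ideal of $W$, and set
\[
\lambda_t:=(\log|T|^2)_t ,\qquad t>0 .
\]
Each $\lambda_t$ is continuous and plurisubharmonic, and $\ii\di\dbar\lambda_t$ does not depend on the choice of $T$.

\begin{defn}
The \emph{upper density} of $W$ is
\[
D^+_\vp(W):=\limsup_{r\to\infty}\ \sup_{z\in\C^n}\ \sup_{v\ne0}\
\frac{\ii\di\dbar\lambda_r(z)(v,v)}{\ii\di\dbar\vp_r(z)(v,v)} .
\]
\red
\end{defn}

\begin{rmk}
This is the normalization of \cite{osv,pv2}, and the one used in the proof in \cite{pv}. The factor $\frac1{2\pi}$ that appears in Definition 3.1 of \cite{pv} has to be applied to the denominator as well.\red
\end{rmk}

From now through Section \ref{proof-section}, $\vp$ and $W$ are as in Theorem \ref{main}. The letters $C$ and $c$ denote positive constants that may depend on $\vp$ and $W$, but not on the function being extended or on the center of any ball. Fix $r\ge1$ and $\theta<1$ such that $\ii\di\dbar\lambda_r\le\theta\,\ii\di\dbar\vp_r$. By \eqref{weight}, $\vp$ and $\lambda_r$ lie in $\sP_M$ for some $M$, and
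\begin{equation}\label{psi}
\psi:=\vp_r-\lambda_r\qquad\text{satisfies}\qquad\ii\di\dbar\psi\ge(1-\theta)\ve\,\omega .
\end{equation}

\begin{lem}\label{compare}
For each $t\in(0,r]$ there is a constant $C_t$ such that
\[
|T|^2e^{-\vp}\le Ce^{-\psi}\qquad\text{and}\qquad e^{-\psi}\le C_t\,e^{\lambda_t-\vp}.
\]
\end{lem}

\begin{proof}
By \eqref{mean}, $\vp_r-\vp$ is bounded. The first inequality therefore follows from $\log|T|^2\le\lambda_r$. Since the current $\ii\di\dbar\log|T|^2$ is positive, we have $\ii\di\dbar\lambda_t\le(r/t)^{2n}\ii\di\dbar\lambda_r$, so \eqref{mean} applies to $\lambda_t$ as well. Averaging operators commute, and hence
\[
\lambda_r\le(\lambda_r)_t=(\lambda_t)_r\le\lambda_t+(r/t)^{2n}Mr^2 .
\]
This gives the second inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof-section}

\subsection{Limits of translates}

Let $R:=r+2b+b^2/\ve_o$. For each $p\in\C^n$, Lemma \ref{normalize} provides a holomorphic $g_p$ with $|\lambda_r-2\re g_p|\le C$ on $B(p,R)$. The function
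\[
T_p(z):=(Te^{-g_p})(p+z),\qquad z\in B(0,R),
\]
is an equation for the translate $W-p$. Since $\log|T|^2\le\lambda_r$, we have $|T_p|\le C$. The mean of $\log|T_p|^2$ over $B(0,r)$ is $\lambda_r(p)-2\re g_p(p)\ge-C$, so $\sup_{B(0,r)}|T_p|\ge c$. By Montel's theorem, the closure $\sT$ of $\{T_p\ ;\ p\in\C^n\}$ in $\co(B(0,R))$ is compact and does not contain $0$.

We call a holomorphic function $P$ \emph{reduced} on an open set if the locus $\{P=0,\ dP=0\}$ contains no germ of a hypersurface there.

\begin{prop}\label{reduced}
Every $P\in\sT$ is reduced on a neighborhood of the origin.
\end{prop}

\begin{proof}
Write $P=\lim T_{p_k}$ and $W_k:=W-p_k$. We may assume $P(0)=0$, and we pass to subsequences freely. By Hurwitz's theorem, every zero of $P$ is a limit of points of $W_k$. The argument principle gives the following test.
\begin{enumerate}
\item[$(*)$] Let $\Delta\subset B(0,R)$ be a closed complex disk with center $z$ and with no zero of $P$ on its boundary. Suppose $\Delta$ is a limit of disks $\Delta_k$ that meet $W_k$ only at their centers, at smooth points and transversally. Then $z$ is a simple zero of $P|_\Delta$, so $dP(z)\ne0$.
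\end{enumerate}
Fix $d$ with $a\ve_o<d<b$.

\smallskip
\noindent{\sc Case 1:} $\dist(p_k,W_{\rm sing})\ge d$ for all $k$. Choose $w_k\in W_k$ with $w_k\to0$, and fix $0<\rho<\min\{1,\ve_o,\frac12(d-a\ve_o)\}$. For large $k$, condition (R) applies to all points of $W_k$ within $2\rho$ of $w_k$. Let $\nu$ be any unit normal at $w_k$, and let $w'$ be a point of $W_k$ nearest to $w_k+\rho\nu$. Then $|w'-w_k|\le2\rho$, and $w_k+\rho\nu$ lies on the normal disks of radius $\ve_o$ at both $w'$ and $w_k$. Thus $w'=w_k$, and $W_k$ misses the ball $B(w_k+\rho\nu,\rho)$. (This nearest-point argument is familiar from \cite{federer}.) It follows that the closed normal disk $\Delta_k$ of radius $\rho$ at $w_k$ meets $W_k$ only at $w_k$, and that its boundary is at distance $\rho$ from $W_k$. A limit of these disks satisfies $(*)$, so $dP(0)\neq0$.

\smallskip
\noindent{\sc Case 2:} $\dist(p_k,W_{\rm sing})<d$ for all $k$. Choose singular points $q_k$ of $W_k$ converging to a point $q$ with $|q|\le d<b$. By (S) and Montel's theorem, we may assume that the number of sheets at $q_k$ is constant and that their coordinates and graph functions converge. The limits are connected graphs $\Gamma_1,\dots,\Gamma_N\subset B(0,R)$ through $q$, and they contain all zeros of $P$ in $B(q,b)$. Their tangent planes at $q$ are distinct, so each $\Gamma_j$ has a point $z\in B(q,b)$ that lies on no other $\Gamma_i$. A small disk centered at $z$ and parallel to the $y$-axis of $\Gamma_j$ satisfies $(*)$, with $\Delta_k$ the corresponding disks for the $j$-th sheet of $W_k$. Thus $dP(z)\ne0$. By the identity theorem, $dP$ vanishes on no nonempty open subset of $\Gamma_j$. Hence $P$ is reduced on $B(q,b)$, which contains the origin.
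\end{proof}

\subsection{Local extensions}

\begin{d-thm}\label{local}
There are constants $\delta\in(0,1)$ and $C$ with the following property. For every $P\in\sT$ and every $F\in\co(B(0,1))$ there exists $G\in\co(B(0,\delta))$ that agrees with $F$ on $Z:=\{P=0\}$ and satisfies
\[
\sup_{B(0,\delta)}|G|^2\le C\int_{Z_{\rm reg}\cap B(0,1)}|F|^2\omega^{n-1}.
\]
\end{d-thm}

\begin{proof}
Since $\sT$ is compact, it suffices to find $\delta$ and $C$ that work for all $P$ near a given $P_o\in\sT$. Take unitary coordinates $(x,y)\in\C^{n-1}\times\C$ with $P_o(0,\cdot)\not\equiv0$. By Proposition \ref{reduced} we can choose $s,\tau>0$ such that the cylinder
\[
K:=\{|x|\le3s,\ |y|\le\tau\}
\]
lies in $B(0,1)$, $P_o$ is reduced near $K$, and $P_o$ has no zeros on $K\cap\{|y|=\tau\}$. The last property persists for $P$ near $P_o$. The number $m$ of zeros $y_1(x),\dots,y_m(x)$ of $P(x,\cdot)$ in $\{|y|<\tau\}$, counted with multiplicity, is then independent of $x$ and $P$. Define
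\begin{equation}\label{formula}
G(x,y):=\frac1{2\pi\ii}\int_{|\eta|=\tau}\frac{F(x,\eta)}{P(x,\eta)}\,
\frac{P(x,\eta)-P(x,y)}{\eta-y}\,d\eta .
\end{equation}
This function is holomorphic in the interior of $K$. Where $P(x,y)=0$, the right side is Cauchy's formula for $F(x,y)$, so $G=F$ on $Z$.

To estimate $G$, consider the discriminant
\[
D_P(x):=\prod_{j=1}^m\di_yP(x,y_j(x)).
\]
It is a polynomial in the power sums $\frac1{2\pi\ii}\int_{|\eta|=\tau}\big((\di_yP)^{k+1}/P\big)(x,\eta)\,d\eta$, $1\le k\le m$. Hence it is holomorphic in $x$ and depends continuously on $P$. Moreover $D_{P_o}\not\equiv0$. Otherwise the set $\{P_o=\di_yP_o=0\}$ would contain a piece of a holomorphic graph $y=\gamma(x)$, and differentiating $P_o(x,\gamma(x))=0$ would give $dP_o=0$ on that piece.

If $D_P(x)\ne0$, then the poles $y_j=y_j(x)$ in \eqref{formula} are simple, and
\[
G(x,y)=\sum_{j=1}^m\frac{F(x,y_j)}{\di_yP(x,y_j)}\,\frac{P(x,y_j)-P(x,y)}{y_j-y}.
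\]
The difference quotients and the factors of $D_P$ are all bounded by $\sup_K|\di_yP|\le C$. Therefore $|D_P(x)G(x,y)|^2\le C\sum_j|F(x,y_j(x))|^2$. Since the projection of $Z$ to the $x$-space does not increase area, we obtain
\begin{equation}\label{DG}
\int_{|x|<3s}|D_P(x)G(x,y)|^2\,dV(x)\le C\int_{Z_{\rm reg}\cap B(0,1)}|F|^2\omega^{n-1},\qquad|y|<\tau .
\end{equation}

It remains to remove $D_P$. Choose $x_o$ with $|x_o|<s/2$ and $D_{P_o}(x_o)\ne0$. For $P$ near $P_o$ we have $|D_P(x_o)|\ge c$, so the integral of $\log|D_P|^2$ over $B(x_o,s/2)$ is at least $-C$. If $|x|<s$, then $B(x,2s)$ contains this ball, and $\log|D_P|^2\le C$ on the rest of $B(x,2s)$. Thus $(\log|D_P|^2)_{2s}(x)\ge-C$. Lemma \ref{division}, applied to $D_P$ and $G(\cdot,y)$ on $B(x,2s)$, now bounds $|G(x,y)|^2$ by a constant times the left side of \eqref{DG}. We take $\delta=\min\{s,\tau\}$. (When $n=1$ there is no variable $x$, and we simply divide \eqref{DG} by the number $|D_P|^2\ge c$.)
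\end{proof}

\subsection{Patching}

We use H\"ormander's theorem in the following form.

\begin{d-thm}[{\cite[Theorem 2.2.1$'$]{h}}]\label{hormander}
Let $\psi$ be a continuous function on $\C^n$ with $\ii\di\dbar\psi\ge c\,\omega$ in the sense of currents, where $c>0$. For every $\dbar$-closed $(0,1)$-form $v$ with coefficients in $L^2(e^{-\psi})$ there is a function $u$ such that
\[
\dbar u=v\qquad\text{and}\qquad\int_{\C^n}|u|^2e^{-\psi}\omega^n\le C\int_{\C^n}|v|^2e^{-\psi}\omega^n ,
\]
where $C$ depends only on $c$.
\end{d-thm}

Let $f\in\fH(W,\vp)$, and let $F$ be any entire function that restricts to $f$. Put $t:=\delta/3$. Choose a lattice $\{p_\alpha\}\subset\C^n$ and a smooth partition of unity $\{\chi_\alpha\}$, consisting of translates of one function, with $\chi_\alpha$ supported in $B_\alpha:=B(p_\alpha,t)$. The balls $B(p_\alpha,1)$ have bounded overlap, so
\[
m_\alpha:=\int_{W_{\rm reg}\cap B(p_\alpha,1)}|f|^2e^{-\vp}\omega^{n-1}
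\qquad\text{satisfies}\qquad\sum_\alpha m_\alpha\le C\|f\|_W^2 .
\]

By Lemma \ref{normalize} there is a holomorphic $g_\alpha$ with $|\vp-2\re g_\alpha|\le C$ on $B(p_\alpha,1)$. Apply Theorem \ref{local} to $P=T_{p_\alpha}$ and the translate of $Fe^{-g_\alpha}$, translate back, and multiply by $e^{g_\alpha}$. This gives $G_\alpha\in\co(B(p_\alpha,\delta))$ that agrees with $f$ on $W$ and satisfies
\begin{equation}\label{Galpha}
|G_\alpha|^2e^{-\vp}\le Cm_\alpha .
\end{equation}
Since $T$ generates the ideal of $W$, we can write $G_\alpha=F-Th_\alpha$ with $h_\alpha$ holomorphic.

If $z\in B_\alpha\cap B_\beta$, then $h_\alpha$ and $h_\beta$ are both defined near $\overline{B(z,t)}$. Apply Lemma \ref{division} to $D=T$ and $(h_\alpha-h_\beta)e^{-g_\alpha}$. Together with Lemma \ref{compare} and \eqref{Galpha}, it gives at the point $z$
\[
|h_\alpha-h_\beta|^2e^{-\psi}\le C|h_\alpha-h_\beta|^2e^{\lambda_t-\vp}
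\le C\big(|G_\alpha-G_\beta|^2e^{-\vp}\big)_t\le C(m_\alpha+m_\beta).
\]
Let $h:=\sum_\alpha\chi_\alpha h_\alpha$. On $B_\alpha$ we have $\dbar h=\sum_\beta(h_\beta-h_\alpha)\dbar\chi_\beta$, and so
\[
\int_{\C^n}|\dbar h|^2e^{-\psi}\omega^n\le C\sum_\alpha m_\alpha\le C\|f\|_W^2 .
\]
By \eqref{psi} and Theorem \ref{hormander}, there is a function $u$ with $\dbar u=\dbar h$ and $\int|u|^2e^{-\psi}\omega^n\le C\|f\|_W^2$. Then $h-u$ is entire, and
\[
H:=F-T(h-u)=\sum_\alpha\chi_\alpha G_\alpha+Tu .
\]
The first expression shows that $H$ is entire and that $H|_W=f$. The second, with \eqref{Galpha} and Lemma \ref{compare}, shows that
\[
\|H\|^2\le C\sum_\alpha m_\alpha+C\int_{\C^n}|u|^2e^{-\psi}\omega^n\le C\|f\|_W^2 .
\]
This proves Theorem \ref{main}.\qed

\begin{rmk}
Uniform flatness was used only to prove Proposition \ref{reduced}. The conclusion of Theorem \ref{main} therefore holds for every hypersurface with $D^+_\vp(W)<1$ such that the members of $\sT$, formed with some $R>r$, are reduced near the origin. For $n=1$ this condition is exactly uniform separation.\red
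\end{rmk}

\section{The two flatness conditions must overlap}\label{example-section}

We show here that Theorem \ref{main} fails if (S) is required only with $b=\ve_o$. The idea is to place two nearly coincident sheets in the collar where neither (R) nor (S) applies. Such sheets also occur in the non-interpolating curves $x^2y^2=1$ of \cite{pv2} and $xy^2=1$ of \cite{mpv}.

\begin{ex}\label{example}
Let $\sigma$ be the Weierstrass sigma function of the lattice $\Lambda=\Z+\ii\,\Z$. The function $|\sigma(x)|e^{-\pi|x|^2/2}$ is $\Lambda$-periodic, and hence comparable to $\dist(x,\Lambda)$. For a large constant $A>0$, set
\[
V:=\{(x,y)\in\C^2\ ;\ y^2\sigma(x)=1\}\qquad\text{and}\qquad W:=V\cup\{y=A\}.
\]

\emph{Flatness.} The curve $V$ is smooth. By Rouch\'e's theorem, its part in $\{|y|>A/2\}$ is the union of graphs $x=\gamma_\ell(y)$, $\ell\in\Lambda$, with $|\gamma_\ell-\ell|\le C/A^2$. By the Cauchy estimates, the first two derivatives of the $\gamma_\ell$ are uniformly small on $\{|y|\ge A-1\}$. The singular points of $W$ are the points $(\gamma_\ell(A),A)$, and (S) holds with $b=\ve_o$ when $\ve_o$ is small. If $a\ve_o>3A+1$, then $U_{a\ve_o}(W_{\rm sing})$ contains $\{|y|\le2A\}$. What remains of $W$ lies in the separated, nearly linear graphs above, so (R) holds too when $\ve_o$ is small.

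\emph{Density.} Let $u:=\pi|x|^2+2\log(1+|y|^2)$, which lies in some $\sP_M$. We have $\log|y^2\sigma-1|^2\le u+C$ everywhere. We also have $\log|y^2\sigma-1|^2\ge u-C$ when $x\in\Lambda+\frac12$ and $|y|\ge A$, and every point of $\C^2$ is within $A+1$ of such a point. Jensen's formula centered at these points, together with \eqref{mean}, shows that the area of $W$ in unit balls is uniformly bounded. Hence $\ii\di\dbar\lambda_r\le C\omega$ uniformly in $r\ge1$. If $m$ is a large integer, then
\[
\vp:=(m-\tfrac14)\pi(|x|^2+|y|^2)\qquad\text{satisfies}\qquad D^+_\vp(W)<1 .
\]

\emph{Failure of extension.} Let $f$ be the restriction of $(y-A)y\,\sigma(x)^m$ to $W$. It vanishes on $\{y=A\}$, and on $V$ we have
\[
|f|^2=|y-A|^2|\sigma(x)|^{2m-1}\le C|y-A|^2e^{(m-\frac12)\pi|x|^2}.
\]
By the area bound, $f\in\fH(W,\vp)$. Suppose $H\in\sh(\C^2,\vp)$ extends $f$. Lemma \ref{normalize} and the sub-mean value inequality give $|H|\le Ce^{\vp/2}$. Let $x_k:=k+\frac12$, and choose $\eta_k$ with $\eta_k^2\sigma(x_k)=1$, so that $\eta_k\to0$ as $k\to\infty$. Both points $(x_k,\pm\eta_k)$ lie on $V$, and therefore
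\[
\left|\frac{H(x_k,\eta_k)-H(x_k,-\eta_k)}{2\eta_k}\right|=A|\sigma(x_k)|^m\ge c\,e^{m\pi x_k^2/2}.
\]
The Cauchy estimates in $y$ bound the left side by $Ce^{(m-\frac14)\pi x_k^2/2}$. This is a contradiction for large $k$.\red
\end{ex}

\end{document}
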